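\documentclass[twocolumn,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\rm e}}
\newcommand{\FF}{{\rm FF}}
\newcommand{\cF}{{\cal F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Best possible circular templates for gravitational waves from
eccentric compact binaries: Exact limits on the fitting factor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Compact binaries in eccentric orbits are usually searched for with
circular templates, and the resulting loss of signal-to-noise ratio has
been computed for one template family at a time. We determine the largest
fitting factor (FF) that \emph{any} circular template can reach when the
signal contains many cycles. Its square is the largest fraction of the
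noise-weighted signal power that lies on a nondecreasing curve in the
time-frequency plane. This holds at every eccentricity and post-Newtonian
order, and it extends to sums of $K$ chirps. We also show that periastron
advance prevents a circular template with higher multipoles from following
two eccentric harmonics at once. With leading-order amplitudes and
radiation reaction we obtain two further results. First, if the
eccentricity $e$ is at most $0.3$ when the dominant harmonic enters the
band, that harmonic is the optimal template for every noise curve. The
unavoidable loss at small $e$ is $1-\FF^2\simeq20.5\,\langle e^2\rangle$,
where the average is taken over the band. Second, for a complete inspiral
the optimal FF exceeds an absolute positive constant however close the
initial eccentricity is to unity, and $K$ chirps lose only $O(K^{-2/3})$
of the power. Both bounds are uniform in the masses and the noise curve,
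and the exponent $2/3$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Inspiralling compact binaries are the main sources observed by
ground-based gravitational-wave (GW) detectors, and most searches for them
use templates that assume circular orbits. Radiation reaction removes
eccentricity quickly \cite{P64}, but dynamically assembled binaries can
retain some of it in the detector band \cite{OKL}. The cost of ignoring it
is measured by the fitting factor (FF), the largest normalized overlap
between the signal and a template family \cite{A95}. A value of $0.97$ is
customarily regarded as adequate.

Martel and Poisson computed FFs for Newtonian signals and templates
\cite{MP}. Tessmer and Gopakumar \cite{TG} added periastron advance to the
signal, using the post-Newtonian (PN) phasing of Ref.~\cite{DGI}. They
tested four circular families numerically, for three binaries, the initial
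LIGO noise curve and eccentricities up to $0.1$. One family gave FFs
between $0.89$ and $0.999$, and the other three gave FFs between $0.41$
and $0.77$. Later studies used other families, signal models and detectors
\cite{CP,BZ,HB,NPM,Li}. Searches have also employed TaylorF2Ecc
\cite{MFAM}, which keeps the form of a circular template but includes the
secular dephasing due to eccentricity. Most recently, Aky\"uz
\textit{et al.}\ found that full eccentric templates increase the
sensitive volume by $25$--$30\%$ over TaylorF2Ecc, for eccentricities
between $0.2$ and $0.28$ at $20$~Hz \cite{AKDN}.

Each of these results concerns a chosen family. None says how much of the
loss a better family could remove. In this paper we answer that question
by maximizing over all circular templates at once, with arbitrary
frequency evolution and arbitrary slowly varying amplitude.

Two existing ideas enter our analysis. The first is the splitting of an
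eccentric signal into nearly orthogonal harmonics \cite{PM63,MRLY}.
Patterson, Tomson and Fairhurst have computed the signal-to-noise ratios
of these harmonics numerically \cite{PTF}. The power in one harmonic gives
a lower bound on the optimal FF, but not an upper bound, because a
template can move from one harmonic to another. The second idea is that an
unknown chirp can be found by optimizing a path in the time-frequency
plane \cite{CMP,CCH}. To our knowledge, the exact optimum obtained here
and the bounds that are uniform in eccentricity are new. All our results
are analytic.

Section~\ref{sec:setup} defines the signals and templates.
Section~\ref{sec:general} derives the optimal FF. In
Section~\ref{sec:quad} we evaluate it at the quadrupolar order and compare
with earlier work. Section~\ref{sec:concl} contains our conclusions, and
the Appendix proves the required estimates for the harmonic amplitudes.

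\section{Orbital eccentricity and the choice of circular templates}
\label{sec:setup}

We set $G=c=1$. Let $n$ be the mean motion, $l$ the mean anomaly and
$\lambda$ the secular orbital phase, so that $\dot l=n$ and
$\dot\lambda=(1+k)n$. Here $2\pi k$ is the periastron advance per radial
period. In the two-time-scale phasing of Ref.~\cite{DGI}, the elements
$n$, $k$ and the eccentricity $e$ depend on a slow time
$\tau=\epsilon t\in[0,T]$. The number of cycles is proportional to
$1/\epsilon$. A Fourier expansion in the orbital angles gives the signal
\begin{equation}
s=\sqrt2\,{\rm Re}\sum_j a_j(\tau)\,\E^{i\theta_j(\tau)/\epsilon},
\qquad \omega_j\equiv\theta_j'\ge0 .
\label{signal}
\end{equation}
For the quadrupolar polarization $h_\times$ used in Ref.~\cite{TG}, the
phases are $\pm[(j-2)l+2\lambda]$ and $\omega_j=|j+2k|\,n$. Higher
multipoles and PN corrections add terms and modify $a_j$ and $\omega_j$,
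without changing the form of Eq.~(\ref{signal}). We hold these functions
fixed as $\epsilon\to0$, apart from arbitrary constant phases in $a_j$.
The graph of $\omega_j(\tau)$ is called a \emph{track}.

Let $w(\omega)=1/S_n$ be the inverse noise spectral density. We assume
that it is smooth and has compact support, the \emph{band}, in
$\omega>0$. A hard cutoff is understood as a steep ramp. Up to a constant
factor, the matched filter inner product is
\begin{equation}
(a|b)=\int a\,Wb\;d\tau,\qquad \|a\|^2=(a|a),
\end{equation}
where $W$ multiplies the Fourier component $\E^{i\omega t}$ by
$w(|\omega|)$.

Circular approximants differ in their energy and flux functions and in how
these are expanded. They share two properties: the frequency does not
decrease, and the amplitude varies slowly. We keep only these properties
and consider the templates
\begin{equation}
h=\sqrt2\,{\rm Re}\sum_{i=1}^K A_i(\tau)\,\E^{i\Psi_i(\tau)/\epsilon},
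\label{template}
\end{equation}
where each $\Omega_i\equiv\Psi_i'$ is nondecreasing, each complex
amplitude $A_i$ has compact support, and
\begin{equation}
0\le\Omega_i\le\Lambda,\qquad
\sum_i\bigl(\sup|A_i|+\Var A_i\bigr)\le\Lambda\|h\| .
\label{class}
\end{equation}
Here $\Var$ is the total variation and $\Lambda$ is an arbitrarily large
constant. Condition (\ref{class}) excludes amplitude modulation on the
orbital time scale, and also templates with negligible weight in the band.
The functions $A_i$ and $\Psi_i$ may depend on $\epsilon$ and on the
signal. We distinguish three cases.
\begin{itemize}
\item Case~A: $K=1$. This contains every nonprecessing dominant-mode
inspiral approximant, including those of Ref.~\cite{TG} and the
time-domain counterpart of TaylorF2Ecc.
\item Case~B: $K$ independent chirps.
\item Case~C: $\Psi_q=q\Psi$ for $q=1,\dots,K$. This describes a circular
binary with higher multipoles of arbitrary amplitudes.
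\end{itemize}
For Cases A and B we write
\begin{equation}
\FF_K(\epsilon,\Lambda)=\sup_h\frac{(s|h)}{\|s\|\,\|h\|}.
\end{equation}

\section{Exact fitting factors for long eccentric signals}
\label{sec:general}

Give track $j$ the power density $p_j(\tau)=w(\omega_j)|a_j|^2$, and let
$P=\sum_j\int p_j\,d\tau$. An \emph{arc} is the part of a track over a
time interval. A \emph{chain} is a finite sequence of rising arcs, each of
which starts no earlier, and at no lower a frequency, than the point where
its predecessor ends. Let $M_K$ be the supremum of the power on a union of
$K$ chains. We assume $M_1>0$ and define
\begin{equation}
\cF_K=\sqrt{M_K/P}.
\label{FK}
\end{equation}

We call a signal \emph{regular} if it satisfies three conditions. It has
finitely many terms, each supported on a closed interval. On that interval
$a_j$ and $\omega_j$ are $C^1$, with $\omega_j>0$ and $\omega_j'\ne0$.
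Finally, the tracks are pairwise disjoint.

\begin{theorem}\label{thm1}
(i) For a regular signal, any $K$ and all sufficiently large $\Lambda$,
there is a constant $C$ such that, for small $\epsilon$,
\begin{equation}
\cF_K-C\epsilon\le\FF_K(\epsilon,\Lambda)\le\cF_K+C\epsilon^{1/3}.
\end{equation}
(ii) More generally, let $a_j$ and $\omega_j$ be piecewise $C^1$, with
$\sum_j\sup|a_j|<\infty$. Suppose that each $\omega_j$ has finitely many
zeros and stationary points, and that any two tracks meet finitely often.
Then $\limsup_{\epsilon\to0}\FF_K\le\cF_K$ for every $\Lambda$, and
$\liminf_{\epsilon\to0}\FF_K$ tends to $\cF_K$ as $\Lambda\to\infty$.
\end{theorem}

\noindent\textit{Proof.} We first treat a regular signal. Let $\Delta>0$
be a lower bound on the distance between different tracks in the metric
$|\delta\tau|+|\delta\omega|$, and let $c=\min|\omega_j'|>0$. Constants
may depend on the signal, $w$, $K$ and $\Lambda$, but not on $\epsilon$ or
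$h$.

\textit{Step 1: two estimates.} Suppose that $|\psi'|\ge\delta$ on an
interval $I$, with $\delta\le1$, and that $B$ and $\psi'$ have bounded
variation. Integration by parts gives
\begin{equation}
\Bigl|\int_I B\,\E^{i\psi/\epsilon}d\tau\Bigr|
\le\frac{2\epsilon}{\delta^2}\bigl(\sup|B|+\Var B\bigr)
\bigl(1+\Var\psi'\bigr).
\label{ibp}
\end{equation}
Next let $g=a_j\E^{i\theta_j/\epsilon}$ on an interval and $g=0$
elsewhere. We have $Wg(\tau)=\int\chi(u)g(\tau+\epsilon u)\,du$, where
$\chi$ is the Schwartz function with
$\int\chi(u)\E^{i\omega u}du=w(|\omega|)$. Taylor's theorem, together with
a contribution $O(\epsilon|u|)$ from the two ends, gives
\[
\int\bigl|g(\tau+\epsilon u)-\E^{i\omega_j(\tau)u}g(\tau)\bigr|\,d\tau
\le C\epsilon\,(|u|+u^2).
\]
Integrating against $|\chi|$, we obtain
\begin{equation}
\int\bigl|Wg-w(\omega_j)g\bigr|\,d\tau\le C\epsilon .
\label{local}
\end{equation}
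Now let $s_1$ and $s_2$ be restrictions of the signal to boundedly many
arcs. By Eqs.~(\ref{ibp}) and (\ref{local}), the terms in $(s_1|s_2)$ that
involve two different tracks, or a sum of two frequencies, are
$O(\epsilon)$. Hence
\begin{equation}
(s_1|s_2)=\text{power on their common arcs}+O(\epsilon).
\label{orth}
\end{equation}
In particular, $\|s\|^2=P+O(\epsilon)$.

\textit{Step 2: the lower bound.} Consecutive arcs of a chain that lie on
the same track can be merged without losing power. Each change of track
then increases $\tau+\omega$ by at least $\Delta$. It therefore suffices
to consider chains with a bounded number of arcs.

Choose $K$ such chains with power at least $M_K-\epsilon$, and delete
their overlaps. Let $h$ be the restriction of $s$ to the remaining arcs.
This $h$ has the form (\ref{template}). Indeed, take $\Omega_i$ equal to
the track frequency on the arcs of chain $i$, and continue it
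monotonically between them. Take $A_i$ equal to $a_j$ times a constant
phase on each retained arc, and zero elsewhere. By Eq.~(\ref{orth}), both
$(s|h)$ and $\|h\|^2$ equal $M_K+O(\epsilon)$. Thus Eq.~(\ref{class})
holds with a $\Lambda$ independent of $\epsilon$, and the lower bound
follows.

\textit{Step 3: the upper bound.} Take any template with $\|h\|=1$, and
let $\delta<\min(1,\Delta/4)$. Say that chirp $i$ is \emph{near} track $j$
at time $\tau$ if $|\Omega_i(\tau)-\omega_j(\tau)|<\delta$. A chirp is
near at most one track at a time. Between times at which it is near
different tracks, $\tau+\Omega_i$ grows by at least $\Delta/2$. The near
times of chirp $i$ therefore form at most $1+2(T+\Lambda)/\Delta$
consecutive groups, each attached to one track. For each group, mark the
arc of that track over the smallest interval containing the group.

We claim that the arcs marked by one chirp form a chain once a total
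duration $O(\delta)$ is deleted. On a falling track,
$\Omega_i-\omega_j$ grows at a rate of at least $c$. Such an arc lasts at
most $2\delta/c$, and we delete it. From a rising arc we delete a duration
$\delta/c$ at each end, discarding the arc if it is too short. This raises
its initial frequency and lowers its final frequency by at least $\delta$.
The remaining frequencies then lie between the infimum and the supremum of
$\Omega_i$ over the group. Since $\Omega_i$ is nondecreasing, the
shortened arcs form a chain, as claimed.

Write $s=s_{\rm on}+s_{\rm off}$, where $s_{\rm on}$ is the restriction of
$s$ to the arcs marked by any of the $K$ chirps. The claim and
Eq.~(\ref{orth}) give
\[
\|s_{\rm on}\|^2\le M_K+O(\delta+\epsilon).
\]
The remainder $s_{\rm off}$ consists of boundedly many arcs, and on each
of them $|\Omega_i-\omega_j|\ge\delta$ for all $i$. Applying
Eq.~(\ref{local}) to $s_{\rm off}$, and then Eqs.~(\ref{class}) and
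(\ref{ibp}), we get $(s_{\rm off}|h)=O(\epsilon/\delta^2)$. By the
Cauchy--Schwarz inequality,
\[
(s|h)\le\sqrt{M_K+O(\delta+\epsilon)}+O(\epsilon/\delta^2).
\]
The choice $\delta=\epsilon^{1/3}$ proves (i).

\textit{Step 4: general signals.} Keep finitely many harmonics, and remove
short intervals around their zeros, stationary points, nonsmooth points
and crossings. The result $s'$ is regular. Since
$\|a\|^2\le\sup w\int a^2d\tau$, we can make $\|s-s'\|$ arbitrarily small,
uniformly in $\epsilon$. The FF changes by at most $2\|s-s'\|/\|s\|$,
while $P$ and $M_K$ change by at most the removed power. Hence (ii)
follows from (i).\qed

\medskip
Suppose now that all tracks rise. Define the spectral density
$\rho_j(\omega)=|a_j|^2/\omega_j'$, evaluated at the time when
$\omega_j=\omega$, and put $\rho_j=0$ if there is no such time.

\begin{corollary}\label{cor1}
With $J$ ranging over sets of at most $K$ tracks,
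\begin{equation}
\max_J\int w\sum_{j\in J}\rho_j\,d\omega\le M_K\le
\int w\,\max_J\sum_{j\in J}\rho_j\,d\omega .
\label{sandwich}
\end{equation}
\end{corollary}

\noindent\textit{Proof.} A whole track is a chain, which gives the first
inequality. The arcs of one chain cover nonoverlapping frequency ranges,
which gives the second.\qed

\subsection{Circular templates with higher multipoles}

One might hope that the higher multipoles of a circular template could
absorb the eccentric harmonics. If $k\equiv0$, as in Ref.~\cite{MP}, they
can: the signal is a Fourier series in the single phase $l$, and Case~C
gives $\FF\to1$ as $K\to\infty$. Periastron advance changes this
conclusion.

\begin{corollary}\label{cor2}
In addition to the hypotheses of Theorem~\ref{thm1}(ii), suppose that
$\omega_j/\omega_{j'}$ takes each rational value only finitely often when
$j\ne j'$. Then Case~C templates satisfy, for all $K$ and $\Lambda$,
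\begin{equation}
\limsup_{\epsilon\to0}\FF^2\le\frac1P\int\max_jp_j(\tau)\,d\tau .
\label{HM}
\end{equation}
If all tracks rise, this bound is approached as $K,\Lambda\to\infty$.
\end{corollary}

For $h_\times$ the frequency ratio is $|j+2k|/|j'+2k|$. The extra
hypothesis therefore holds whenever $k(\tau)$ is analytic and not
constant.

\medskip
\noindent\textit{Proof.} As in Step~4, reduce to a regular signal for
which the curves $\omega_j/q$, with $q\le K$, are disjoint. Apply the
marking of Step~3 to these curves and the single nondecreasing function
$\Psi'$. The marked intervals do not overlap, and each belongs to one
track. Thus $\|s_{\rm on}\|^2\le\int\max_jp_j\,d\tau+O(\epsilon)$. On the
unmarked arcs $|q\Psi'-\omega_j|\ge\delta$ for every $q$, so
Eq.~(\ref{HM}) follows as before.

Conversely, divide $[0,T]$ into short intervals, and on interval $r$
select the track $j_r$ with the most power. Choose integers
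$q_1>q_2>\cdots$ that decrease so fast that
$\Psi'=\omega_{j_r}/q_r$ is nondecreasing on $[0,T]$. The restriction of
$s$ to the selected arcs is then a Case~C template. Its power approaches
$\int\max_jp_j\,d\tau$ as the division is refined.\qed

\section{Nonoptimal searches at the quadrupolar order}
\label{sec:quad}

We now evaluate $\cF_K$ with leading-order amplitudes and radiation
reaction. Put
\[
x=e^2,\quad\beta=\sqrt{1-x},\quad
D=1+\tfrac{73}{24}x+\tfrac{37}{96}x^2 .
\]
The orbit evolves according to \cite{P64}
\begin{equation}
\dot n\propto\frac{n^{11/3}D}{\beta^7},\qquad
\dot e\propto-\frac{n^{8/3}e}{\beta^5}
\Bigl(1+\frac{121x}{304}\Bigr).
\label{peters}
\end{equation}
It follows the curve $n=n_*\sigma(e)$, where $n_*$ is a constant and
\begin{equation}
\sigma(e)=\beta^3e^{-18/19}\Bigl(1+\frac{121x}{304}\Bigr)^{-1305/2299}
\end{equation}
is decreasing. The signal is
\begin{equation}
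h_\times\propto n^{2/3}\sum_{j\ne0}H_j(e)\sin[(j-2)l+2\lambda],
\label{hx}
\end{equation}
with the amplitudes $H_j$ given in Eq.~(\ref{Hj}). The Appendix extends
Theorems~\ref{thm2} and \ref{thm3} to an arbitrary detector response.

The signal starts at $n=n_i$ with any eccentricity $e_i<1$. We assume that
it continues until its lowest harmonic has left the band. A small $k>0$
keeps the tracks $j$ and $-j$ distinct. After taking $\epsilon\to0$, we
let $k\to0$ in Eq.~(\ref{sandwich}). Both sides converge, because only
finitely many tracks meet the band. In this section $\cF_K$ denotes any
limit point of Eq.~(\ref{FK}) as $k\to0$.

Track $j$ reaches the frequency $\omega$ at the eccentricity $e_j(\omega)$
determined by
\begin{equation}
|j|\,\sigma(e_j)=\nu\equiv\omega/n_* .
\label{ej}
\end{equation}
Thus $e_j$ increases with $|j|$ and decreases with $\omega$. From
Eqs.~(\ref{peters}) and (\ref{hx}) we find
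$\rho_j\propto\omega^{-7/3}\Phi_j$, where
\begin{equation}
\Phi_j=\Bigl(\frac2{|j|}\Bigr)^{2/3}G_j(e_j),\qquad
G_j(e)=\frac{j^2H_j^2\beta^7}{4D},
\label{Phi}
\end{equation}
and $\Phi_j=0$ if $e_j>e_i$. This is the analogue for $h_\times$ of the
energy spectrum of Enoki and Nagashima \cite{EN}. We write
\[
\langle X\rangle=\frac{\int w\,\omega^{-7/3}X\,d\omega}
{\int w\,\omega^{-7/3}d\omega}
\]
for the band average. The following estimates are proved in the Appendix.

\begin{lemma}\label{lem}
\begin{itemize}
\item[(a)] $G_j\le5/(2|j|)$ for all $j$ and $e$.
\item[(b)] $G_j<0.4484$ for $|j|=3,4$ and all $e$. For $e\le0.3$ we have
$G_2>0.343$, and $G_j<0.04$ for $j=\pm1,-2$.
\item[(c)] $H_1<0$ for $0<e\le1$, and $H_{-1}/H_1$ is bounded. If
$e\ge1/2$ and $|j|\beta^3\le2$, then $|H_j|\le C|j|^{-1/3}$ with an
absolute constant $C$.
\item[(d)] Let $j\to+\infty$ with $y=j\beta^3$ bounded, and put
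$\zeta=(y/2)^{2/3}$. Then, uniformly in $y$,
\[
(j/2)^{1/3}H_j=(y-\tfrac12)\Ai(\zeta)-2\zeta\Ai'(\zeta)+o(1).
\]
\end{itemize}
\end{lemma}

\subsection{The optimal template for eccentricities up to 0.3}

Let $\omega_s$ be the lower edge of the band, and put
$e_s=e_2(\omega_s)$. This is the eccentricity at which the dominant
harmonic enters the band.

\begin{theorem}\label{thm2}
Suppose that $2n_i\le\omega_s$ and $e_s\le0.3$. Then, for all masses and
every noise curve,
\begin{equation}
\cF_1^2=\frac{\langle\Phi_2\rangle}{\langle\sum_j\Phi_j\rangle}.
\label{exact}
\end{equation}
The optimum is attained by
\begin{equation}
h\propto n^{2/3}H_2(e)\sin2\lambda,\qquad\dot\lambda=(1+k)\,n,
\label{opt}
\end{equation}
where $n$ and $e$ evolve as in the signal.
\end{theorem}

\noindent\textit{Proof.} In the band $e_2\le0.3$, so $\Phi_2>0.343$. The
tracks $j=\pm1,-2$ also have $e_j\le0.3$, and hence $\Phi_j<0.064$. The
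other tracks can have any eccentricity. For $|j|=3,4$, Lemma~\ref{lem}(b)
gives $\Phi_j<(2/3)^{2/3}\times0.4484<0.3423$. For $|j|\ge5$,
Lemma~\ref{lem}(a) gives $\Phi_j\le\frac12(2/5)^{2/3}<0.28$. Track $2$ is
therefore the strongest at every frequency in the band, and the two sides
of Eq.~(\ref{sandwich}) coincide.\qed

\medskip
Some restriction on $e_s$ is necessary. Since $H_2(0)=1$ and
$H_2(1)=-J_2(2)/2<0$, the amplitude $H_2$ has a zero. In a narrow band
around that zero, track $1$ is stronger than track $2$.

To find the loss at small eccentricity, let $e_s\to0$ with $w$ and
$n_i\le\omega_s/3$ fixed. Equation~(\ref{Hj}) gives $H_2=1+O(e^2)$,
$H_3=9e/4+O(e^3)$ and $H_1=-3e/4+O(e^3)$, while all other amplitudes are
$O(e^2)$. Equation~(\ref{ej}) gives
$e_j^2=e_s^2(|j|\omega_s/2\omega)^{19/9}+O(e_s^4)$. Hence
\begin{align}
1-\cF_1^2&=\gamma\,e_s^2\bigl\langle(\omega_s/\omega)^{19/9}\bigr\rangle
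+O(e_s^4),\label{small}\\
\gamma&=\frac{81}{16}\Bigl(\frac32\Bigr)^{31/9}
+\frac9{16}\Bigl(\frac12\Bigr)^{31/9}\simeq20.51 .\nonumber
\end{align}
The leading term is $\gamma\langle e_2^2\rangle$. It does not depend on
the masses or on the number of cycles.

These results clarify the findings of Ref.~\cite{TG}. At $e=0$,
Eq.~(\ref{opt}) reduces to the template that performed best there. At
$e_s=0.01$, Eq.~(\ref{small}) puts the unavoidable loss $1-\cF_1$ at about
$10^{-3}$ or less. The FFs of $0.42$--$0.77$ found at this eccentricity
for the other three families thus reflect differences in secular phasing,
which are present even at $e=0$. This agrees with the high FFs that Brown
and Zimmerman obtained with a different signal model \cite{BZ}.

The waveform (\ref{opt}) itself is not new. It is the leading harmonic of
Ref.~\cite{PTF}, and TaylorF2Ecc approximates its phase at small $e$.
Theorem~\ref{thm2} shows that no other single chirp does better. It covers
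the whole eccentricity range searched in Ref.~\cite{AKDN}. At the order
considered here, the loss due to the missing harmonics in that range
cannot be repaired by refining the phase or amplitude of a Case~A
template.

\subsection{Arbitrarily large initial eccentricities}

As $e\to1$, the instantaneous power spreads over a number of harmonics of
order $(1-e)^{-3/2}$, and harmonic sums are commonly truncated at that
scale \cite{OKL}. For a complete inspiral, the number needed at a given
accuracy turns out to remain bounded.

\begin{theorem}\label{thm3}
There is an absolute constant $C_0$ such that, for all masses, all
$e_i<1$, every noise curve and every $K\ge1$,
\begin{equation}
\cF_1^2\ge\frac1{C_0},\qquad 1-\cF_K^2\le C_0K^{-2/3}.
\label{uniform}
\end{equation}
Conversely, for each $w$ and $n_*$ there are $c_0>0$ and $K_0$ such that
\begin{equation}
1-\cF_K^2\ge c_0K^{-2/3}
\label{sharp}
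\end{equation}
whenever $K\ge K_0$ and $3Kn_i\le\omega_s$.
\end{theorem}

\noindent\textit{Proof.} Put $\kappa=(425/304)^{1305/2299}<2$. By
Eq.~(\ref{ej}), $|j|\beta^3\le\kappa\nu$ at $e=e_j$, and the ratio of the
two sides tends to one as $e_j\to1$. We first show that
\begin{equation}
\Phi_j\le C|j|^{-5/3}\min(1,\nu^{7/3}).
\label{upperPhi}
\end{equation}
For $\nu\ge1$ this follows from Lemma~\ref{lem}(a). For $\nu\le1$ we have
$e_j\ge1/2$, because $\sigma(1/2)>1$. Lemma~\ref{lem}(c) then gives
\[
\Phi_j\le C|j|^{2/3}\beta^7\le C|j|^{2/3}(\kappa\nu/|j|)^{7/3},
\]
as required.

Suppose that track $2$ is present at the frequency $\omega$. Then so is
track $1$, and $\Phi_1+\Phi_2$ is a universal continuous function of
$\nu$. It is positive, because $H_1\ne0$. It tends to one as
$\nu\to\infty$. As $\nu\to0$, its first term is asymptotic to a positive
multiple of $\nu^{7/3}$. It is therefore bounded below by a positive
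multiple of $\min(1,\nu^{7/3})$, and Eq.~(\ref{upperPhi}) gives
\begin{equation}
\Phi_j\le C|j|^{-5/3}(\Phi_1+\Phi_2).
\label{key}
\end{equation}
If track $2$ is absent, only $j=\pm1$ can be present. In that case
Eq.~(\ref{key}) follows from the boundedness of $H_{-1}/H_1$. Thus it
holds at every frequency, with an absolute constant.

Now sum Eq.~(\ref{key}) over $j$ and average over the band. One of the
tracks $1$ and $2$ carries at least a fixed fraction of the total power.
The tracks with $|j|>K/2$ together carry a fraction $O(K^{-2/3})$. The
first inequality in Eq.~(\ref{sandwich}) then proves Eq.~(\ref{uniform}).

For the converse, Lemma~\ref{lem}(d) and Eq.~(\ref{Phi}) show that
$j^{5/3}\Phi_j\to Y(\nu)$ as $j\to+\infty$, uniformly on the band, for
tracks that cross the whole band. Up to a positive constant,
\[
Y=y^{7/3}\bigl[(y-\tfrac12)\Ai(\zeta)-2\zeta\Ai'(\zeta)\bigr]^2,
\qquad y=\kappa\nu .
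\]
The bracket is analytic for $\nu>0$ and tends to $-\Ai(0)/2\ne0$ as
$\nu\to0$. Its zeros are thus isolated, and $\langle Y\rangle>0$.

If $3Kn_i\le\omega_s$, all tracks with $K<j\le3K$ cross the whole band.
At each frequency, the right side of Eq.~(\ref{sandwich}) omits at least
$K$ of them. Hence
\[
1-\cF_K^2\ge
\frac{K(3K)^{-5/3}[\langle Y\rangle+o(1)]}{\langle\sum_j\Phi_j\rangle}.
\]
The denominator is bounded by Eq.~(\ref{upperPhi}), which proves
Eq.~(\ref{sharp}).\qed

\medskip
The number of chirps needed to recover a fraction $1-\delta$ of the power
is therefore of order $\delta^{-3/2}$ in the limit $e_i\to1$. The exponent
has a simple physical origin. Harmonics above $K$ reach the frequency
$\omega$ while $n<\omega/K$, when the binding energy is still only of
order $(\omega/K)^{2/3}$.

\subsection{Explicit numbers for a flat noise spectrum}

Take $w=1$ for $\omega>\omega_s$, as a limit of the weights allowed above.
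Using $e$ as the time variable, Eqs.~(\ref{peters}) and (\ref{hx}) give
the power of track $j$, up to a common factor, as
\begin{equation}
P_j=\int_0^{\min[e_i,\,e_j(\omega_s)]}
e^{5/19}\mu\,\beta H_j^2\,de,
\label{flat}
\end{equation}
where $\mu=(1+121x/304)^{-559/2299}$. The band average in
Eq.~(\ref{small}) equals $12/31$, so $1-\cF_1\simeq3.97\,e_s^2$.

We can also obtain a bound that involves no expansion in $e$. Let
$e_s=0.1$ and $3n_i\le\omega_s$. Then $e_3(\omega_s)>0.149$. For
$e\le0.149$, Eq.~(\ref{H23}) gives
$\mu\beta H_3^2\ge0.884\,(9e/4)^2$, while $0<H_2\le1$. Equation
(\ref{flat}) yields $P_3>0.00274$ and $P_2<0.0432$. By
Theorem~\ref{thm2},
\begin{equation}
\cF_1^2\le\frac{P_2}{P_2+P_3}<0.9405,\qquad \cF_1<0.97 .
\end{equation}
For this noise curve, no Case~A template meets the customary criterion at
$e_s=0.1$.

Finally, let $\omega_s\to0$ with $e_i$ arbitrary. We use the sum rule
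$\sum_jH_j^2=(5-\beta)/(4\beta)$ and the bound $H_2\ge1-5x/2$ from the
Appendix, together with $\beta\ge1-x$. They give
\[
\beta H_2^2\ge(1-x)(1-\tfrac52x)_+^2,\qquad
\beta\sum_jH_j^2\le1+\frac x4 ,
\]
where $(\cdot)_+$ is the positive part. The ratio of these two bounds is
nonincreasing in $e$. By Chebyshev's integral inequality, dropping the
nonincreasing weight $\mu\,1_{e\le e_i}$ can only lower the ratio of their
integrals. Therefore
\begin{equation}
\cF_1^2\ge
\frac{\int_0^1e^{5/19}(1-x)(1-\frac52x)_+^2\,de}
{\int_0^1e^{5/19}(1+\frac x4)\,de}
>\frac{0.1923}{0.8683}.
\end{equation}
In white noise, a single chirp thus achieves $\cF_1>0.47$ for every
initial eccentricity.

\section{Concluding Discussions}
\label{sec:concl}

We have replaced the comparison of particular circular families by an
optimization over all of them. For long signals the optimal FF is given by
Eq.~(\ref{FK}) at any eccentricity and PN order. Higher multipoles of a
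circular binary cannot raise it beyond Eq.~(\ref{HM}). At the quadrupolar
order, the optimum for $e_s\le0.3$ is the explicit expression
(\ref{exact}). For arbitrary eccentricity, the loss with $K$ chirps is of
order $K^{-2/3}$ at worst.

These results have definite limitations. Theorem~\ref{thm1} is asymptotic
in the number of cycles and does not constrain short, merger-dominated
signals. Theorems~\ref{thm2} and \ref{thm3} use leading-order amplitudes
and radiation reaction, and they assume that the inspiral crosses the
whole band. They do not apply to a binary that hardly evolves during the
observation. We have not computed $C_0$, and we do not claim that $0.3$ is
the largest eccentricity for which Eq.~(\ref{exact}) holds. Finally, the
FF does not include the higher detection threshold that a larger bank
requires.

It would be useful to evaluate Eq.~(\ref{FK}) with PN-accurate amplitudes
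and measured noise curves. Comparing the result with the FF of an existing
bank would separate the loss that better phasing can remove from the loss
that only additional harmonics can recover.

\appendix
\section{Harmonic amplitudes for eccentric binaries}

Write the Keplerian separation as $z=r\E^{i\phi}$, in units where the
semimajor axis and the mean motion equal one. Put $Q=z^2$ and
$b_\pm=(1\pm\beta)/2$. Then $h_\times\propto{\rm Im}\,\ddot Q$, and we
define $H_j$ by $\ddot Q=-4\sum_jH_j\E^{ijl}$. In terms of the eccentric
anomaly $u$,
\[
z=b_+\E^{iu}-e+b_-\E^{-iu},\qquad l=u-e\sin u .
\]
One integration by parts and Bessel's integral give the classical
expansion \cite{PM63} in the form
\begin{equation}
H_j=\frac j2\bigl[b_+^2J_{j-2}-eb_+J_{j-1}+eb_-J_{j+1}-b_-^2J_{j+2}\bigr],
\label{Hj}
\end{equation}
where all Bessel functions have argument $je$. For $j>0$ the recurrence
relations turn this into
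\begin{align}
e^2H_{\pm j}={}&\bigl[\pm j\beta^3-\tfrac12(1+\beta^2)\bigr]J_j(je)
\nonumber\\
&+e\beta(j\beta\mp1)J_j'(je).
\label{Hj2}
\end{align}
The equation of motion gives
$|\ddot Q|^2/4=1-2/r+1/r^2+4\beta^2/r^3$. The orbital averages of $1/r$,
$1/r^2$ and $1/r^3$ are $1$, $1/\beta$ and $1/\beta^3$. Parseval's
identity then yields $\sum_jH_j^2=(5-\beta)/(4\beta)$.

\medskip
\noindent\textit{Proof of Lemma~\ref{lem}(a).} Let $c_j=-4ijH_j$ be the
Fourier coefficients of $\dddot Q$, so that $G_j=|c_j|^2\beta^7/(64D)$.
With $v$ the true anomaly, the equation of motion gives
\begin{align*}
\dddot Q&=-\E^{2iv}(2\dot r+8ir\dot\phi)/r^2=-2i\beta^{-5}R(v),\\
R&=\E^{2iv}\bigl(4+\tfrac32e\E^{iv}+\tfrac52e\E^{-iv}\bigr)(1+e\cos v)^2 .
\end{align*}
Since $dl=\beta^3dv/(1+e\cos v)^2$, the Cauchy--Schwarz inequality in $v$
implies
\begin{equation}
|c_j|\le\frac1{2\pi}\int|\dddot Q|\,dl\le8\beta^{-2}\sqrt{1+17x/32}.
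\label{c1}
\end{equation}
Integrating by parts first gives instead
\begin{equation}
|jc_j|\le2\beta^{-5}\sqrt U,\qquad U=\frac1{2\pi}\int|R'|^2dv .
\label{c2}
\end{equation}
The coefficients of $\E^{5iv},\E^{4iv},\dots,\E^{-iv}$ in $R$ are
\[
\tfrac38e^3,\ \tfrac52e^2,\ \tfrac{11}2e+\tfrac{11}8e^3,\ 4+6e^2,\
\tfrac{13}2e+\tfrac{13}8e^3,\ \tfrac72e^2,\ \tfrac58e^3 .
\]
Hence $U=64+\frac{1013}2x+\frac{1605}4x^2+\frac{377}{16}x^3$. Multiplying
Eqs.~(\ref{c1}) and (\ref{c2}), we find
\[
|j|G_j\le\frac{\sqrt{(1+17x/32)\,U}}{4D}.
\]
For $0\le x\le1$,
\begin{align*}
(1+\tfrac{17}{32}x)U&\le64+541x+671x^2+237x^3+13x^4\\
&\le100+608x+1002x^2+234x^3+14x^4\\
&\le100D^2 .
\end{align*}
This proves (a).

\medskip
\noindent\textit{Proof of Lemma~\ref{lem}(b).} Equation~(\ref{c1}) gives
$G_j\le\beta^3(1+17x/32)/D$. This bound decreases with $e$ and is below
$0.413$ at $e=1/2$. We may therefore assume $e\le1/2$, so that
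$b_-<0.067$.

We use three standard facts for integers $q\ge0$ and $\xi\ge0$
\cite{DLMF}:
\begin{itemize}
\item $|J_q(\xi)|\le(\xi/2)^q/q!$.
\item $J_q(\xi)\ge J_{q+1}(\xi)\ge0$ for $\xi\le q+1$, by the continued
fraction for their ratio.
\item $J_q(\xi)\le(\xi/2)^q\exp[-\xi^2/(4q+4)]/q!$ below the first
positive zero, by the product formula.
\end{itemize}
Inserting the first fact in Eq.~(\ref{Hj}) gives $|H_1|<0.38$, and
$|H_j|<0.04$ for $-4\le j\le-1$. Hence $G_j<0.04$ for these five indices.

For $j=3,4$, the second fact and $b_+\ge e\ge b_-$ give
$0\le H_j\le(j/2)b_+^2J_{j-2}(je)$. We also have $b_+^2\le\exp(-x/2)$,
$\beta^7\le\exp(-7x/2)$ and $D\ge1+3x$. With the third fact,
\[
G_3\le\frac{729}{64}\frac{x\exp(-27x/4)}{1+3x},\qquad
G_4\le\frac{64x^2\exp(-43x/6)}{1+3x}.
\]
The first bound is largest at $x=1/9$, where it equals
$(729/768)\exp(-3/4)<0.4484$. In the second, $1+3x\ge2\sqrt{3x}$ gives
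\[
G_4\le(32/\sqrt3)(9/43)^{3/2}\exp(-3/2)<0.40 .
\]

For lower bounds, note that the last two terms of Eq.~(\ref{Hj}) have a
nonnegative sum when $j=2,3$. The first terms of the Bessel series then
give, for all $e\le1$,
\begin{align}
H_2&\ge b_+^2(1-x)-b_+x\nonumber\\
&=1-\tfrac52x+b_-^2(4b_+^2+8b_+-1),\label{H23}\\
H_3&\ge\tfrac94e\bigl[b_+^2(1-\tfrac98x)-\tfrac34x\bigr].\nonumber
\end{align}
The bound on $H_2$ decreases on $[0,0.3]$ and exceeds $0.7806$ at
$e=0.3$. On the same interval $D/\beta^7<1.7763$. Hence $G_2>0.343$.

\medskip
\noindent\textit{Proof of Lemma~\ref{lem}(c) and (d).} For $H_1$, the
first term on the right of Eq.~(\ref{Hj2}) is negative and the second is
nonpositive. Near $e=0$ we have $H_1\sim-3e/4$ and $H_{-1}=O(e^3)$, so
their ratio is bounded on $(0,1]$.

The transition-region asymptotics \cite[Secs.~10.19, 10.20]{DLMF} state
that, uniformly for bounded $y=j\beta^3$,
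\begin{align*}
J_j(je)&=(2/j)^{1/3}\,[\Ai(\zeta)+o(1)],\\
J_j'(je)&=-(2/j)^{2/3}\,[\Ai'(\zeta)+o(1)].
\end{align*}
Substitute these in Eq.~(\ref{Hj2}) and use $j\beta^2=j^{1/3}y^{2/3}$.
This proves (d), and it proves the last assertion of (c) for large $|j|$.
The finitely many remaining amplitudes are bounded by
Eq.~(\ref{Hj}).\qed

\medskip
\noindent\textit{Other orientations.} A general response
$F_+h_++F_\times h_\times$ contains the harmonics of Eq.~(\ref{hx}) with a
common factor and a constant phase shift. It also contains tracks $jn$,
with $j\ge1$, that arise from $d^2(r^2)/dt^2$. Their amplitudes are
$\alpha J_j(je)$ in place of $H_j$. For inclination $\iota$,
\[
\alpha^2=\frac{F_+^2\sin^4\iota}
{F_+^2(1+\cos^2\iota)^2+4F_\times^2\cos^2\iota}\le1 .
\]
Parseval's identity gives $\sum_jj^2J_j(je)^2=x(4+x)/(16\beta^7)$. Each
new $G_j$ is therefore below $1/48$, and each new $\Phi_j$ is below
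$0.04$. Theorem~\ref{thm2} thus holds with the new tracks included in the
denominator of Eq.~(\ref{exact}). The constant $\gamma$ increases by less
than $0.023$.

The third derivative of $r^2$ is $-2\beta^{-5}e\sin v\,(1+e\cos v)^2$, so
the proof of (a) gives $G_j\le C/j$ for the new tracks. The bound
$C j^{-1/3}$ of (c) holds for their amplitudes by the asymptotics above,
and $J_1(e)/H_1$ is bounded. Hence they obey Eq.~(\ref{key}), and
Theorem~\ref{thm3} holds uniformly in the orientation.

\end{document}
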